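\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Hypergraph containers in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hypergraph container theorem, due to Balogh, Morris, and Samotij and to Saxton and Thomason, is a basic tool in the study of sets that avoid a family of forbidden configurations. It says that, in a uniform hypergraph with evenly distributed edges, each independent set has a small subset (its fingerprint) that determines a sparse superset (its container).

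We give a short, self-contained proof in which the fingerprint and the container are each defined by a single formula. There is no algorithm, no induction on the uniformity, and no iteration, and the only tools are linearity of expectation and the Cauchy--Schwarz inequality. We obtain the full statement of Balogh, Morris, and Samotij, with an explicit constant that is polynomial in all of the parameters.
\end{abstract}

\maketitle

\section{Introduction}

Sets of integers with no $k$-term arithmetic progression, graphs with no copy of a given graph $H$, and sum-free subsets of a group are all instances of one notion. In each case the forbidden configurations form the edges of a hypergraph $\HH$, and the objects of interest are the \emph{independent sets} of $\HH$, the sets of vertices that contain no edge.

In 2012, Balogh, Morris, and Samotij~\cite{BMS} and, independently, Saxton and Thomason~\cite{ST} found a general description of these sets. Under natural bounds on the degrees of $\HH$, every independent set $I$ lies in a \emph{container} that spans few edges and is determined by a small subset of $I$, its \emph{fingerprint}. Among the consequences are the K\L R conjecture and the sparse random versions of the theorems of Szemer\'edi and Tur\'an, the latter two first obtained by Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}. Further applications are surveyed in~\cite{survey}. The purpose of this paper is to give a simpler proof of the main theorem of~\cite{BMS}, which appears below as Theorem~\ref{thm:main}.

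\subsection{Earlier proofs}

The proofs in~\cite{BMS,ST} extend an algorithm of Kleitman and Winston~\cite{KW} from graphs to hypergraphs. They pass through auxiliary hypergraphs of decreasing uniformity, whose degrees must be kept under control, and arrive at a container that omits a small proportion of $\HH$. This construction is then repeated inside the container until few edges remain.

Several shorter arguments are now known. Saxton and Thomason~\cite{STsimple} gave one for linear hypergraphs, and Nenadov~\cite{Nen} used random sampling to prove a probabilistic variant of the theorem. Bernshteyn, Delcourt, Towsner, and Tserunyan~\cite{BDTT} replaced the algorithm by an extremal choice of fingerprint, while still lowering the uniformity one step at a time. The simplest proofs of the full theorem that we know of are those of Nenadov and Pham~\cite{NP} and of Campos and Samotij~\cite{CS}. The first is a streamlined form of the original argument. It uses a greedy procedure that tracks sets of large degree, an induction on the uniformity with two cases, and a final iteration.

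Campos and Samotij gave two proofs, and the second of these is the closest to ours. Write $A_q$ for the random set that contains each element of $A$ independently with probability $q$. They showed~\cite[Theorem~B]{CS} that, if $0 < q \le \delta < 1$, then \emph{every} hypergraph has fingerprints $S$ of size at most $q v(\HH)/\delta$ whose containers $A$ satisfy
\[
\Pr\big( S \cup A_q \text{ is independent} \big) \ge (1-q)^{\delta |A \setminus S|}.
\]
The proof analyses an algorithm that queries vertices according to their occupancy probabilities in a hard-core model, and it uses an inequality that converts these probabilities into a bound on the partition function~\cite[Proposition~2.2]{CS}. The usual container theorem is then deduced from Janson's inequality.

\subsection{The new argument}

We borrow the overall plan from~\cite{CS}: first find, in an arbitrary hypergraph, containers whose random subsets are nearly independent, and only then bring in the degree conditions. The idea of choosing the fingerprint extremally appears, in a different form, in~\cite{BDTT}.

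The new ingredient is the quantity that is maximised. For an independent set $S$, let $\varphi(S)$ be the \emph{expected number of vertices that must be deleted} from a random set to make its union with $S$ independent. Our construction is as follows.
\begin{itemize}
\item The fingerprint of $I$ is a set $S \subseteq I$ that maximises $\varphi(S) - \delta |S|$.
\item The container of $S$ is the set of vertices that are rarely deleted.
\end{itemize}
Adding a frequently deleted vertex to $S$ would increase $\varphi$ by more than $\delta$, so $I$ has no such vertex. A random subset of the container becomes independent after a few deletions, so the container has few edges.

This removes all three components of the hard-core proof. The container is a function of $S$ by definition, so there is no algorithm whose run has to be recovered from the fingerprint. Linearity of expectation takes the place of the bound on the partition function. Finally, no exponentially small probability occurs, so the Cauchy--Schwarz inequality suffices in place of Janson's.

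\subsection{Outline of the paper}

Section~\ref{sec:main} fixes the notation and states the theorem. Section~\ref{sec:proof} contains the whole proof, which does not rely on any of the results mentioned above.

\section{The Main Theorem}
\label{sec:main}

Our hypergraphs are finite and their edges are non-empty sets. As in~\cite{BMS}, an edge may be repeated, and all counts of edges and sums over edges take multiplicity into account. We write $v(\HH)$ and $e(\HH)$ for the numbers of vertices and edges of $\HH$, $\HH[A]$ for the subhypergraph induced by $A$, and $\I(\HH)$ for the family of independent sets. The largest number of edges that contain a given set of $\ell$ vertices is denoted by $\Delta_\ell(\HH)$.

\begin{defn}
Let $\F \subseteq \cP(V(\HH))$ and $\eps \in (0,1]$. The hypergraph $\HH$ is \emph{$(\F,\eps)$-dense} if each member of $\F$ induces at least $\eps e(\HH)$ edges. We write $\overline{\F} = \cP(V(\HH)) \setminus \F$.
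\end{defn}

\begin{thm}
\label{thm:main}
Given $k \in \N$, $c > 0$, and $\eps \in (0,1]$, set $C = 6ck^2/\eps$. Let $\HH$ be a $k$-uniform, $(\F,\eps)$-dense hypergraph with at least one edge,\footnote{This assumption is tacit in~\cite{BMS}. For a hypergraph with no edges, the statement fails when $\F = \{V(\HH)\}$ and $p$ is small.} and let $p \in (0,1)$ satisfy
\begin{equation}
\label{eq:degrees}
\Delta_\ell(\HH) \le c \cdot p^{\ell-1} \frac{e(\HH)}{v(\HH)} \qquad \text{for } \ell = 1, \ldots, k.
\end{equation}
Then one can find a family $\cS$ of vertex sets, each of size at most $Cp \cdot v(\HH)$, and maps $g \colon \I(\HH) \to \cS$ and $f \colon \cS \to \overline{\F}$ with
\[
g(I) \subseteq I \subseteq f(g(I)) \qquad \text{for all } I \in \I(\HH).
\]
\end{thm}

This contains~\cite[Theorem~2.2]{BMS}, which assumes in addition that $\F$ is increasing and that its members have at least $\eps v(\HH)$ elements, and which asks only that $f(g(I))$ contain $I \setminus g(I)$. Our value of $C$ has the same order as the one that follows from~\cite[Theorem~D]{CS}. Container lemmas with a better dependence on $k$ were recently proved, by longer arguments, by Campos and Cheng~\cite{CC}.

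\section{Proof of the main theorem}
\label{sec:proof}

Throughout this section, $\HH$ is a hypergraph on a set $V$ of $n$ vertices, $q \in (0,1/2]$, and $X = V_q$. For $Y \subseteq V$, let $\tau(Y)$ be the least number of vertices whose removal from $Y$ leaves an independent set. We shall deduce Theorem~\ref{thm:main} from the following proposition, in which nothing is assumed about $\HH$.

\begin{prop}
\label{prop:main}
For every $\delta > 0$, there are maps $g \colon \I(\HH) \to \I(\HH)$ and $f \colon \I(\HH) \to \cP(V)$ such that, for all $I, S \in \I(\HH)$,
\begin{enumerate}[(a)]
\item $|g(I)| \le qn/\delta$,
\item $g(I) \subseteq I \subseteq f(g(I))$,
\item $\Ex\big[ \tau(X \cap f(S)) \big] \le 2\delta q n$.
\end{enumerate}
\end{prop}

We need two short lemmas. The first will give (b), and the second will turn (c) into a bound on the number of edges in $f(S)$.

\subsection{Deleting vertices from a random set}

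\begin{defn}
For each $S \in \I(\HH)$ and $Y \subseteq V$, fix a smallest set $T = T(S,Y) \subseteq Y$ such that $S \cup (Y \setminus T) \in \I(\HH)$. (There is one, since $T = Y$ has this property.) Let
\[
\varphi(S) = \Ex\big[ |T(S,X)| \big].
\]
\end{defn}

Since $T(S,X) \subseteq X$, we have $0 \le \varphi(S) \le qn$.

\begin{lemma}
\label{lemma:increment}
If $S \subseteq V$ and $v \in V$ satisfy $S \cup \{v\} \in \I(\HH)$, then
\[
\Pr\big( v \in T(S,X) \big) \le 2q \big( \varphi(S \cup \{v\}) - \varphi(S) \big).
\]
\end{lemma}

\begin{proof}
Let $S' = S \cup \{v\}$ and $X' = X \cup \{v\}$. For every set $T$, we have
\[
S \cup (X \setminus T) \, \subseteq \, S \cup (X' \setminus T) \, \subseteq \, S' \cup (X \setminus T).
\]
By the second inclusion, $T(S',X)$ is a candidate for $T(S,X')$. By the first, $T(S,X') \cap X$ is a candidate for $T(S,X)$. Hence
\begin{equation}
\label{eq:increment}
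|T(S',X)| \, \ge \, |T(S,X')| \, \ge \, |T(S,X)| + |T(S,X') \setminus X|.
\end{equation}
Let $B$ be the event that $v \in T(S,X')$, and note that $B$ depends only on $X \setminus \{v\}$. The last term of~\eqref{eq:increment} equals $1$ if $B$ holds and $v \notin X$, and $0$ otherwise. Taking expectations gives
\[
\varphi(S') - \varphi(S) \ge (1-q) \Pr(B) \ge \Pr(B)/2.
\]
On the other hand, $v \in T(S,X)$ if and only if $B$ holds and $v \in X$, and this has probability $q \Pr(B)$.
\end{proof}

The next lemma is a routine second moment estimate. Bounds of this kind on sums of squared degrees are familiar from~\cite{RR,Sch}.

\begin{lemma}
\label{lemma:edges}
If $\HH$ is $k$-uniform, then for every $A \subseteq V$,
\[
e(\HH[A]) \le D \cdot \Ex\big[ \tau(X \cap A) \big], \qquad \text{where} \quad D = \sum_{\ell=1}^k \ell \binom{k}{\ell} \frac{\Delta_\ell(\HH)}{q^\ell}.
\]
\end{lemma}

\begin{proof}
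Let $m = e(\HH[A])$ and $Y = X \cap A$, and let $d(v)$ be the degree of $v$ in $\HH[Y]$. Some set $T \subseteq Y$ of size $\tau(Y)$ meets every edge of $\HH[Y]$, so $e(\HH[Y]) \le \sum_{v \in T} d(v)$. Taking expectations and using the Cauchy--Schwarz inequality, we get
\[
(q^k m)^2 \le \bigg( \Ex \sum_{v \in T} d(v) \bigg)^2 \le \Ex\big[ \tau(Y) \big] \cdot \Ex \sum_{v \in Y} d(v)^2.
\]
A given edge meets at most $\binom{k}{\ell} \Delta_\ell(\HH)$ edges in exactly $\ell$ vertices. Thus, summing over ordered pairs of (not necessarily distinct) edges,
\[
\Ex \sum_{v \in Y} d(v)^2 = \sum_{e, e' \in \HH[A]} |e \cap e'| \, q^{2k - |e \cap e'|} \le q^{2k} m D.
\]
Together, these give $m^2 \le mD \cdot \Ex[\tau(Y)]$, and the lemma follows.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:main} and Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $g(I)$ be a set $S \subseteq I$ that maximises $\varphi(S) - \delta |S|$, and for each $S \in \I(\HH)$ let
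\[
f(S) = \big\{ v \in V \colon \Pr\big( v \in T(S,X) \big) \le 2\delta q \big\}.
\]

Suppose that $S = g(I)$. Comparing $S$ with $\emptyset$ gives $\delta |S| \le \varphi(S) - \varphi(\emptyset) \le qn$, which is (a). For each $v \in I$, comparing $S$ with $S \cup \{v\}$ gives $\varphi(S \cup \{v\}) - \varphi(S) \le \delta$, so $v \in f(S)$ by Lemma~\ref{lemma:increment}. This proves (b).

Finally, for any $S \in \I(\HH)$, the set $X \setminus T(S,X)$ is independent. Therefore $\tau(X \cap f(S)) \le |T(S,X) \cap f(S)|$. By the definition of $f$, the right-hand side has expectation at most $2\delta q |f(S)| \le 2\delta qn$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\HH$ is $(\F,\eps)$-dense, every set that induces fewer than $\eps e(\HH)$ edges belongs to $\overline{\F}$. In particular, if $Cp \ge 1$, then we may take $\cS = \I(\HH)$ and $f(I) = g(I) = I$. So assume that $Cp < 1$, and set
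\[
q = kp \qquad \text{and} \qquad \delta = \frac{\eps}{6ck}, \qquad \text{so that} \qquad \frac{q}{\delta} = Cp.
\]
As $\Delta_1(\HH) \ge e(\HH)/n$, condition~\eqref{eq:degrees} forces $c \ge 1$, and hence $q < \delta < 1/2$.

Let $f$ and $g$ be given by Proposition~\ref{prop:main}, and let $\cS$ be the image of $g$. In view of (a) and (b), it only remains to check that $e(\HH[f(S)]) < \eps e(\HH)$ for each $S \in \cS$. By~\eqref{eq:degrees}, the number $D$ in Lemma~\ref{lemma:edges} satisfies
\[
D \le \frac{c \cdot e(\HH)}{qn} \sum_{\ell=1}^k \ell \binom{k}{\ell} \bigg( \frac{p}{q} \bigg)^{\ell-1} = \frac{ck \cdot e(\HH)}{qn} \bigg( 1 + \frac{1}{k} \bigg)^{k-1} < \frac{3ck \cdot e(\HH)}{qn}.
\]
That lemma and (c) now give
\[
e(\HH[f(S)]) \le 2\delta qn \cdot D < 6ck\delta \cdot e(\HH) = \eps e(\HH). \qedhere
\]
\end{proof}

\begin{remark}
Some applications use a further property of fingerprints, which appears in~\cite[Proposition~3.1]{BMS}: if $g(I) \subseteq I'$ and $g(I') \subseteq I$, then $g(I) = g(I')$. Our $g$ has this property if ties are broken according to a fixed ordering of $\cP(V)$. Indeed, $g(I)$ and $g(I')$ are then both equal to the first maximiser of $\varphi(S) - \delta|S|$ among the subsets of $I \cap I'$.
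\end{remark}

\end{document}
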